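# Overcoming the curse of dimensionality for fully nonlinear parabolic equations with smooth solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo algorithm for fully nonlinear, possibly degenerate, parabolic equations whose cost is polynomial in the dimension $d$ and in the reciprocal accuracy $1/\varepsilon$. The time horizon is arbitrary, and no convexity or smallness is assumed. We require dimension-free bounds on finitely many derivatives of the coefficients and of the solution. As the smoothness grows, the exponent of $1/\varepsilon$ tends to the optimal value $2$. For viscous Hamilton–Jacobi equations and the parabolic Monge–Ampère equation, we derive the required bounds from the data on every horizon. Without regularity of the solution, every algorithm can need $e^{c\sqrt d}$ queries, even for smooth data.

## 1. The problem and previous results

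Consider

$$
\partial_tu+F(t,x,u,Du,D^2u)=0\quad\text{on }[0,T]\times\mathbb R^d,\qquad u(T,\cdot)=g. \tag{1}
$$

An algorithm *overcomes the curse of dimensionality* if it computes $u(t,x)$ with root-mean-square error $\varepsilon$ at a cost polynomial in $d$ and $1/\varepsilon$.

On arbitrary horizons, the strongest known results of this kind concern **semilinear** equations and use multilevel Picard (MLP) approximations.

- MLP is due to E, Hutzenthaler, Jentzen and Kruse [8]. Hutzenthaler, Jentzen, Kruse, Nguyen and von Wurstemberger [15] proved polynomial complexity for heat equations with a Lipschitz nonlinearity $f(u)$. Variable coefficients, independent of the solution, are treated in [14].
- Gradient nonlinearities are treated in [13, 22], with a dimension-free Lipschitz constant in the *maximum* norm. Related results cover constrained drift control [26] and discrete-time Bellman equations [2].
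- Hutzenthaler and Nguyen [16] showed that MLP suffers from the curse for a Hamilton–Jacobi–Bellman equation whose nonlinearity is Lipschitz in the *Euclidean* norm.

Less is known when the second-order term depends on the solution. The quasilinear scheme of Delarue and Menozzi [7] converges on every horizon, but its grid has size exponential in $d$. The fully nonlinear scheme of [9] leaves high-dimensional conditional expectations to be computed. Branching representations [12, 23] require small horizons or nonlinearities. Deep BSDE methods have a posteriori estimates, even under strong coupling [3], but no bound on the cost of training [11].

To my knowledge, no polynomial bound on arbitrary horizons was known for a general class of quasilinear or fully nonlinear equations. We prove such a bound.

## 2. Main results

Throughout, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm of a tensor, and $\|\cdot\|$ is the operator norm between Euclidean spaces. Write $z=(z_0,z_1,z_2)\in\mathbb R\times\mathbb R^d\times\mathbb S^d$ for the last three arguments of $F$, and put $\mathbf z\phi=(\phi,D\phi,D^2\phi)$.

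Fix an integer $K\ge4$ and numbers $T,\Lambda,B>0$, all independent of $d$. A further parameter $P\ge d$ may grow polynomially in $d$. Let $Z_\Lambda=\{z:|z_0|,|z_1|,|z_2|\le\Lambda\}$. For a scalar or matrix function $G(t,x,z)$, set

$$
[G]_{i,l}=\sup\big\{|D_x^iD_z^lG(t,x,z)[\zeta_1,\dots,\zeta_l]|:\ t,\ x,\ z\in Z_\Lambda,\ |\zeta_m|\le1\big\}.
$$

**(H1)** We have $F_{z_2}=\frac12\sigma\sigma^\top$ for a $d\times d$ matrix function $\sigma(t,x,z)$. The functions $F,\sigma$ and their $(x,z)$-derivatives of order at most $K+2$ are continuous. Put $b=F_{z_1}$ and $c=F_{z_0}$. For $z\in Z_\Lambda$ we have $\|\sigma\|\le B$, $|c|\le B$ and $|b|\le P$. For every unit vector $v$,

$$
[\sigma]_{i,l},\ [c]_{i,l},\ [v\cdot b]_{i,l}\le B\qquad(1\le i+l\le K+1).
$$

**(H2)** Equation (1) has a solution $u\in C^{K+4}([0,T]\times\mathbb R^d)$ with $|D^ju|\le\Lambda$ for $0\le j\le K+2$. Each partial derivative of $u$ in $(t,x)$ of order at most $K+4$ is bounded by $P$.

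Both $\sigma=0$ and $\sigma=I$ are allowed. No dimension-free bound on $\Delta u$ or $\partial_tu$ is needed. Quasilinear equations are the special case in which $F$ is affine in $z_2$.

We charge unit cost for a real arithmetic operation, a comparison, a square root, a random bit, or the evaluation at a point of one partial derivative of $F$, $\sigma$ or $g$ of order at most $K+1$.

**Theorem 1.** *Let $\beta>2K/(K-3)$. There are constants $\kappa=\kappa(K)$ and $C=C(K,\beta,T,\Lambda,B)$ and a randomized algorithm with the following property. Under (H1) and (H2), given $(t,x)$ and $\varepsilon\in(0,1)$, it returns $\hat u$ with*

$$
\big(\mathbb E|\hat u-u(t,x)|^2\big)^{1/2}\le\varepsilon,\qquad\text{at cost at most }CP^\kappa\varepsilon^{-\beta}\text{ on every run.}
$$

*The same run returns $D^ju(t,x)$, for $j\le K$, with root-mean-square error at most $\varepsilon^{1-j/(K+1)}$.*

The next theorem makes assumptions only on the data.

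**Theorem 2.** *Suppose $|D^jg|\le G_j$ for all $j\ge0$, with $G_j$ independent of $d$. For every $T,\eta>0$, the solutions of the following equations can be computed at any point, with root-mean-square error $\varepsilon$, at cost $Cd^\kappa\varepsilon^{-2-\eta}$. Here $C$ and $\kappa$ do not depend on $d$ or $\varepsilon$.*

*(a) $\partial_tu+\frac12\Delta u+H(Du)=0$, where each multilinear form $D^lH$, $l\ge0$, is bounded on unit Euclidean vectors, uniformly in $d$ on every ball of fixed radius about $0$.*

*(b) $\partial_tu+\log\det(I+D^2u)=0$, where $I+D^2g\ge\mu I$ for some $\mu\in(0,1)$ independent of $d$.*

Part (a) allows nonconvex Hamiltonians. It also includes $H(p)=\sqrt{1+|p|^2}$, a smooth counterpart of the nonlinearity in [16]. Part (b) is a Bellman equation in which the whole covariance matrix is controlled, because

$$
\log\det(I+z_2)=\min_{a>0}\{a:z_2+\operatorname{tr}a-\log\det a-d\}.
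$$

The bounds on $g$ allow dependence on all coordinates. They hold, for example, for $g(x)=f\big(d^{-1/2}\sum_i\phi(x_i,x_{i+1})\big)$ with $f,\phi\in C_b^\infty$.

For general $F$, the dimension-free bounds on a smooth solution are automatic up to a dimension-free time.

**Proposition 3.** *Let $K'=2K+8$. Suppose that $F,\sigma$ do not depend on $t$ and satisfy (H1) with $K'$ in place of $K$. Suppose that $|D_x^jF(x,0)|\le B$ for $j\le K'$ and $\sum_{j\le K'}|D^jg|^2\le\Lambda^2/16$. There is $T_0=T_0(K,\Lambda,B)>0$ such that, if $T\le T_0$, every solution $u\in C_b^\infty$ satisfies (H2), with $P$ replaced by a fixed polynomial in $P$.*

Finally, the regularity of the solution cannot be dropped, and the limiting exponent $2$ cannot be improved.

**Theorem 4.** *(a) Let $F=\frac12|z_1|^2$ and $T=1$. There are constants $G_j$, independent of $d$, with the following property. Any randomized algorithm that computes the viscosity solution at $(0,0)$ with root-mean-square error at most $1/8$, for all $g$ with $|D^jg|\le G_j$ for every $j$, needs at least $\frac12e^{\sqrt d/16}$ queries.*

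*(b) If $B\ge1$, Theorem 1 fails for every $\beta<2$, even if $CP^\kappa$ is replaced by an arbitrary function of $d$ and $P$.*

**Scope.** Theorem 1 needs more smoothness than the semilinear MLP theorems, so it does not contain them. It does not cover nonsmooth nonlinearities such as the example in [16]. The constants are large, and no claim of practical efficiency is made.

**The idea.** Delarue and Menozzi [7] drive a forward process by local *predictors* of the unknown solution and by discrete noise. Following the four step scheme [20], they measure the error by evaluating the *exact* solution along this approximate process. Their argument needs no regularity of the predictors.

We use this freedom to replace their grid by independent recursive Monte Carlo calls. Our predictor is a random Taylor polynomial of degree $K$, and we linearize $F$ at it. Suppose its error at spatial scale $r$ is $r^{K+1}$. Its Hessian then has error $r^{K-1}$, and the linearization error is $r^{2K-2}$. This is a superlinear gain when $K\ge4$. Between recursive calls we transport the predictor along the path. The number of calls is then independent of $d$, so powers of $d$ do not accumulate in the recursion.

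Several ingredients are classical. The linearization is Newton's method, or policy iteration [24]. Quadratic convergence compensates for a loss of derivatives, as in the Nash–Moser method [21]. Derivatives are propagated along trajectories in [6, 17], and a previous iterate serves as a control variate in [10].

## 3. The algorithm

In Sections 3–6, $C$ denotes constants that depend only on $K,T,\Lambda,B$ and stay bounded as $T\to0$.

### Jets

Let $E$ be the Euclidean space of tuples $y=(y^{(0)},\dots,y^{(K)})$, where $y^{(j)}$ is a symmetric $j$-tensor on $\mathbb R^d$. Put

$$
J\phi=(\phi,D\phi,\dots,D^K\phi),\qquad U(t,x)=J[u(t,\cdot)](x),\qquad |y|_r^2=\sum_{j=0}^Kr^{2j}|y^{(j)}|^2\quad(0<r\le1).
$$

The norms $|y|_r$ increase with $r$, and $|y|_1=|y|$.

Let $\mathcal B=\{y:|y^{(j)}|\le\Lambda\text{ for all }j\}$. Let $\Pi$ project each component radially onto the ball of radius $\Lambda$. Since $U\in\mathcal B$, we have $|\Pi y-U|_r\le|y-U|_r$ for every $r$.

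### One step

The inputs are $(t,x)$, a predictor $y\in\mathcal B$, a step $h\le\min(1,T-t)$, and a vector $\xi$ uniform on $\{-1,1\}^d$.

Let $p$ be the polynomial of degree at most $K$ with $Jp(x)=y$. For $G\in\{F,\sigma,b,c\}$, define $G^p(x')=G(t,x',\mathbf zp(x'))$. Put $a^p=\sigma^p(\sigma^p)^\top$, and let $\sigma_0,a_0,b_0$ be the values of $\sigma^p,a^p,b^p$ at $x$. Define

$$
L\phi=\tfrac12a^p:D^2\phi+b^p\cdot D\phi+c^p\phi,\qquad L_0\phi=\tfrac12a_0:D^2\phi+b_0\cdot D\phi,
$$

$$
\ell=F^p-Lp,\qquad \Phi(x')=x'+hb^p(x')+\sqrt h\,\sigma^p(x')\xi .
$$

Thus $L\phi+\ell$ is the linearization of $F(t,\cdot,\mathbf z\phi)$ at $p$.

The step returns a point $x^+$, a linear map $A:E\to E$, and two elements $q,y^+\in E$:

$$
\begin{aligned}
x^+&=\Phi(x),\\
A\,J\phi(x^+)&=J\big[(1+hc^p)\,\phi\circ\Phi\big](x)\quad\text{for all smooth }\phi,\\
q&=J\big[h\ell-\sqrt h\,Dp\cdot\sigma^p\xi\big](x),\\
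y^+&=y+J\big[\sqrt h\,Dp\cdot\sigma_0\xi+h(L_0p-F^p)\big](x).
\end{aligned}
$$

Here $J$ differentiates in $x'$, with the polynomial $p$ and the vector $\xi$ held fixed. By the chain rule, $A$ is well defined, and the step costs at most $Cd^{O(K)}$. It uses derivatives of $F$ and $\sigma$ only at the point $(t,x,y^{(0)},y^{(1)},y^{(2)})$.

### Refinement

An *estimator* $\mathcal U$ is a randomized procedure that maps $(t,x)$ to an element of $\mathcal B$. Every call uses fresh random bits.

Given $\mathcal U$ and $r\in(0,1]$, we define a new estimator $\mathcal R_r\mathcal U$. At $t=T$ it returns $Jg(x)$. For $t<T$, let $R=CP^{3K+9}\ge1$ be the constant of Lemma 6 below, and set

$$
n_1=\lceil T/r^2\rceil,\qquad n_2=\lceil R^2r^{2-2K}\rceil,\qquad n=n_1n_2,\qquad h=\frac{T-t}{n},\qquad t_k=t+kh.
$$

The steps form $n_1$ blocks of $n_2$ steps each, and

$$
n_2h\le r^2,\qquad R^2h\le r^{2K}. \tag{2}
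$$

Start with $X_0=x$ and $M_0=I$. For $k=0,\dots,n-1$:

1. If $n_2$ divides $k$, obtain $y_k$ from a fresh call $\mathcal U(t_k,X_k)$. Otherwise put $y_k=\Pi y_{k-1}^+$.
2. Draw a fresh $\xi_k$ and perform one step from $(t_k,X_k,y_k)$. Call its outputs $X_{k+1},A_k,q_k,y_k^+$.
3. Put $M_{k+1}=M_kA_k$.

The path produces

$$
Y=M_nJg(X_n)+\sum_{k<n}M_kq_k.
$$

The estimator $\mathcal R_r\mathcal U$ returns $\Pi\bar Y$, where $\bar Y$ is the average of $N=\lceil r^{2-2K}\rceil$ independent copies of $Y$.

The final algorithm applies finitely many refinements to the zero estimator. The radii are chosen in Section 6. For a fixed input, every random variable involved takes finitely many values.

## 4. One-step estimates

We first record a form of the chain rule. The derivative $D^j[G(t,\cdot,z(\cdot))]$ is a sum of terms

$$
D_x^iD_z^lG[D^{n_1}z,\dots,D^{n_l}z],\qquad i+n_1+\dots+n_l=j,
$$

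with indices permuted. The number of terms depends only on $j$. Fix the spatial indices of the factors $D^{n_m}z$, apply the definition of $[G]_{i,l}$, and sum the squares. At a point where $z\in Z_\Lambda$, this gives

$$
\big|D_x^iD_z^lG[D^{n_1}z,\dots,D^{n_l}z]\big|\le[G]_{i,l}\prod_m|D^{n_m}z|. \tag{3}
$$

Leibniz's rule gives $[\sigma\sigma^\top]_{i,l}\le C$ for $1\le i+l\le K+1$, because an undifferentiated factor $\sigma$ can be estimated in operator norm. Since $F_z[\zeta]=c\zeta_0+b\cdot\zeta_1+\frac12\sigma\sigma^\top:\zeta_2$, it follows that

$$
[F]_{i,l}\le C\qquad(l\ge2,\ i+l\le K+2). \tag{4}
$$

By (3), at the point $x$ we also have

$$
|D^j\sigma^p|+|D^ja^p|+|D^jc^p|+\|D^jb^p\|\le C\qquad(1\le j\le K). \tag{5}
$$

Here $D^jb^p$ is viewed as a linear map $(\mathbb R^d)^{\otimes j}\to\mathbb R^d$. Its norm is $\sup_{|v|=1}|D^j(v\cdot b^p)|$.

Define the errors

$$
w=u(t,\cdot)-p,\qquad e=Jw(x)=U(t,x)-y,\qquad Q=F(t,\cdot,\mathbf zu)-F^p-Lw.
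$$

In the next two lemmas, jets without an argument are evaluated at $x$, and expectations are over $\xi$.

**Lemma 5.** *Let $0<r\le1$ and $\omega=|e|_r+r^{K+1}$. Then*

$$
|JQ|_r\le C\min\{r^{-4}\omega^2,\ r^{-2}\omega\},\qquad |JQ|\le C|e|, \tag{6}
$$

$$
|J(L-L_0)w|_r\le Cr^{-1}\omega, \tag{7}
$$

$$
\big(\mathbb E|J(Dw\cdot\sigma^p\xi)|_r^4\big)^{1/4}+\big(\mathbb E|J(Dw\cdot\sigma_0\xi)|_r^4\big)^{1/4}\le Cr^{-1}\omega. \tag{8}
$$

*Proof.* We have

$$
|D^jw(x)|\le C\min\{1,r^{-j}\omega\}\qquad(0\le j\le K+2). \tag{9}
$$

For $j\le K$ this follows from the definitions. For $j>K$ it follows from $D^jw=D^ju$ and (H2).

Taylor's formula gives

$$
Q=\int_0^1(1-\theta)F_{zz}(t,\cdot,\mathbf zp+\theta\mathbf zw)[\mathbf zw,\mathbf zw]\,d\theta.
$$

At $x$, the argument $\mathbf zp+\theta\mathbf zw$ lies in $Z_\Lambda$, and its derivatives of order at most $K$ have norm at most $\sqrt3\Lambda$. Hence (3) and (4) give

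$$
|D^jQ(x)|\le C\sum_{m+m'\le j}|D^m\mathbf zw(x)|\,|D^{m'}\mathbf zw(x)|\qquad(j\le K).
$$

By (9), $|D^m\mathbf zw(x)|\le C\min\{1,r^{-m-2}\omega\}$. This proves both bounds on $|JQ|_r$. Moreover, $\min(m,m')+2\le K/2+2\le K$. In each product, one factor is therefore at most $C|e|$ and the other at most $C$. This proves (6).

Next,

$$
(L-L_0)w=\tfrac12(a^p-a_0):D^2w+(b^p-b_0)\cdot Dw+c^pw,
$$

and the first two coefficients vanish at $x$. By (5), the $j$-th derivative at $x$ has norm at most $C\sum_{i\le j+1}|D^iw(x)|$. With (9), this proves (7).

The same bound holds for $|D^j((\sigma^p)^\top Dw)|$ and $|D^j(\sigma_0^\top Dw)|$, since $\|\sigma_0\|\le B$. For vectors $v_m$ in any Euclidean space, $\mathbb E|\sum_m\xi_mv_m|^4\le3(\sum_m|v_m|^2)^2$. This proves (8). ∎

The next lemma inserts the exact solution into one step of the scheme.

**Lemma 6.** *There is $R=CP^{3K+9}\ge1$ such that*

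$$
AU(t+h,x^+)+q-U(t,x)=\sqrt h\,J(Dw\cdot\sigma^p\xi)-hJQ+\rho, \tag{10}
$$

$$
U(t+h,x^+)-y^+=e+\sqrt h\,J(Dw\cdot\sigma_0\xi)-hJ\big[(L-L_0)w+Q\big]+\rho', \tag{11}
$$

*where $|\rho|,|\rho'|\le Rh$ and $|\mathbb E\rho|,|\mathbb E\rho'|\le Rh^2$.*

*Proof.* For $|s|\le\sqrt h$, put

$$
\Theta(s)=J\big[(1+s^2c^p)\,u(t+s^2,\ \cdot+s^2b^p+s\sigma^p\xi)\big](x).
$$

Then $\Theta(\sqrt h)=AU(t+h,x^+)$, and

$$
\Theta(0)=U(t,x),\qquad\Theta'(0)=J(Du\cdot\sigma^p\xi),\qquad\tfrac12\mathbb E\Theta''(0)=J(\partial_tu+Lu).
$$

The function $\Theta$ is invariant under $(s,\xi)\mapsto(-s,-\xi)$, so $\mathbb E\Theta'''(0)=0$.

For $m\le4$, each entry of $\Theta^{(m)}(s)$ is a sum of at most $Cd^{K+4}$ products. Each product contains one partial derivative of $u$ of order at most $K+4$, at most $K+4$ further factors bounded by $CP$, and one factor bounded by $C$. There are at most $Cd^K$ entries. Hence $|\Theta^{(m)}(s)|\le CP^{3K+9}$.

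Taylor's formula now gives

$$
AU(t+h,x^+)=U(t,x)+\sqrt h\,J(Du\cdot\sigma^p\xi)+hJ(\partial_tu+Lu)+\rho,
$$

with the stated bounds on $\rho$. Equation (1) gives $\partial_tu+Lu+\ell=-Q$, and (10) follows.

For (11), apply the same argument to $U(t+s^2,x+s^2b_0+s\sigma_0\xi)$. Then use

$$
\partial_tu+L_0u-(L_0p-F^p)=-(L-L_0)w-Q. \qquad∎
$$

## 5. Estimates along a path

Let $\mathcal F_k$ contain all randomness up to and including the choice of $y_k$, but not $\xi_k$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. A subscript $k$ on a one-step quantity refers to step $k$. Put $M_{i,k}=A_i\cdots A_{k-1}$.

**Lemma 7.** *For any adapted predictors $y_k\in\mathcal B$ and any $i\le k$,*

$$
\mathbb E_i\|M_{i,k}-I\|^4\le C(t_k-t_i)^2.
$$

*Moreover, $|M_{i,k}y|_r\le C\|M_{i,k}\|\,|y|_r$ for all $y\in E$ and $0<r\le1$. Only (H1) is needed.*

*Proof.* Define pathwise

$$
\Psi_k=\Phi_{k-1}\circ\dots\circ\Phi_i,\qquad\Gamma_k=\prod_{m=i}^{k-1}(1+h\,c_m^p\circ\Psi_m),
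$$

with $\Psi_i=\mathrm{id}$ and $\Gamma_i=1$. The definition of $A$ gives

$$
M_{i,k}J\phi(X_k)=J[\Gamma_k\,\phi\circ\Psi_k](X_i). \tag{12}
$$

For $1\le j\le K$, view $V_k^j=D^j\Psi_k(X_i)$ as a linear map $(\mathbb R^d)^{\otimes j}\to\mathbb R^d$. Up to permutations of indices, Faà di Bruno's formula reads

$$
D^j(\phi\circ\Psi_k)(X_i)=\sum_\pi D^{\#\pi}\phi(X_k)\circ\bigotimes_{S\in\pi}V_k^{\#S}, \tag{13}
$$

where $\pi$ runs over the partitions of $\{1,\dots,j\}$. Put $v_k^j=\sum_\pi\prod_{S\in\pi}\|V_k^{\#S}\|$. This is $\|V_k^j\|$ plus a polynomial in the norms of lower order.

Operator norms multiply under tensor products, and $|S_1S_2|\le|S_1|\,\|S_2\|$ for linear maps. Applying (13) to $b_m^p$ and to the columns of $\sigma_m^p$, and using (5), we obtain

$$
V_{m+1}^j-V_m^j=h\,\mathsf b_m+\sqrt h\sum_{l=1}^d\xi_{m,l}\,\mathsf s_{m,l},\qquad\|\mathsf b_m\|^2+\sum_l|\mathsf s_{m,l}|^2\le C(v_m^j)^2.
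$$

The coefficients $\mathsf b_m,\mathsf s_{m,l}$ are $\mathcal F_m$-measurable.

Burkholder's inequality [4] states that, for $\nu\ge2$, the $L^\nu$ norm of a Hilbert-space martingale is at most $\nu-1$ times that of its square function. Apply it in the Hilbert–Schmidt norm to the martingale indexed by the pairs $(m,l)$. With all $L^\nu$ norms conditional on $\mathcal F_i$, we get

$$
\big\|\,\|V_k^j-V_i^j\|\,\big\|_{L^\nu}^2\le C_\nu\sum_{m=i}^{k-1}h\,\|v_m^j\|_{L^\nu}^2.
$$

The initial values are $V_i^1=I$ and $V_i^j=0$ for $j\ge2$. Use Gronwall's lemma and induction on $j$, treating all $\nu$ at each stage. This gives $\|v_m^j\|_{L^\nu}\le C_\nu$. Hence $\|V_k^j-V_i^j\|$ has $L^\nu$ norm at most $C_\nu\sqrt{t_k-t_i}$.

At the point $X_i$ we have $|\Gamma_k-1|\le C(t_k-t_i)$ and

$$
|D^j\Gamma_{m+1}|\le(1+Bh)|D^j\Gamma_m|+Ch\sum_{l<j}|D^l\Gamma_m|\,v_m^{j-l}.
$$

Induction on $j$ gives $\|D^j\Gamma_k\|_{L^\nu}\le C_\nu(t_k-t_i)$ for $j\ge1$.

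Expand (12) by Leibniz's rule and (13). This bounds $\|M_{i,k}-I\|$ by a fixed polynomial, without constant term, in the quantities $\|V_k^j-V_i^j\|$, $|\Gamma_k-1|$ and $|D^j\Gamma_k|$. Hölder's inequality proves the first assertion.

By (12), component $j$ of $M_{i,k}y$ depends only on the components $l\le j$ of $y$. Since $r^j\le r^l$ for such $l$, the second assertion follows. ∎

The transported predictor stays accurate for a whole block.

**Lemma 8.** *In the path of $\mathcal R_r\mathcal U$, let step $k$ belong to the block that starts at step $i$. Then*

$$
\mathbb E_i|e_k|_r^4\le C(|e_i|_r+r^{K+1})^4,\qquad\mathbb E_i|e_k|^4\le C(|e_i|+r)^4.
$$

*Proof.* Put $\lambda=h/r^2\le1$ and $\Delta_k=U(t_{k+1},X_{k+1})-y_k^+-e_k$. Let $(|\cdot|_*,\delta)$ be either $(|\cdot|_r,r^{K+1})$ or $(|\cdot|,r)$. We claim that

$$
|\mathbb E_k\Delta_k|_*\le C\lambda(|e_k|_*+\delta),\qquad(\mathbb E_k|\Delta_k|_*^4)^{1/4}\le C\sqrt\lambda\,(|e_k|_*+\delta). \tag{14}
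$$

By (2), $Rh\le\sqrt\lambda\,r^{K+1}$ and $Rh^2\le\lambda r^{K+1}$. This handles the remainder in (11) for both pairs. For the first pair, the other terms are bounded by (6)–(8). For the second pair, use Lemma 5 with radius $1$. The drift is then at most $Ch=C\lambda r^2$, and the centered term has $L^4$ norm at most $C\sqrt h=C\sqrt\lambda\,r$. This proves (14).

Inside a block, $|e_{k+1}|_*\le|e_k+\Delta_k|_*$. In any Euclidean space,

$$
|e+\Delta|^4\le|e|^4+4|e|^2\langle e,\Delta\rangle+8|e|^2|\Delta|^2+3|\Delta|^4.
$$

Hence $\mathbb E_k|e_{k+1}|_*^4\le(1+C\lambda)|e_k|_*^4+C\lambda\delta^4$. By (2), a block has at most $1/\lambda$ steps. Iterating proves the lemma. ∎

## 6. Proof of Theorem 1

For an estimator $\mathcal U$, define

$$
\mathcal E_r(\mathcal U;t)=\sup_{s\in[t,T],\,x\in\mathbb R^d}\big(\mathbb E|\mathcal U(s,x)-U(s,x)|_r^2\big)^{1/2}.
$$

Let $W(\mathcal U)$ be the worst-case cost of one call.

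**Proposition 9.** *There are $C_1=C_1(K,T,\Lambda,B)$ and $\kappa=\kappa(K)$ such that, for every estimator $\mathcal U$ and every $r\in(0,1]$:*

*(a) If $\mathcal E_r(\mathcal U;0)\le r^{K+1}$, then $\mathcal E_r(\mathcal R_r\mathcal U;0)\le C_1r^{2K-2}$.*

*(b) $\mathcal E_1(\mathcal R_r\mathcal U;t)\le C_1\int_t^T\mathcal E_1(\mathcal U;s)\,ds+C_1r$.*

*(c) $W(\mathcal R_r\mathcal U)\le C_1\big(r^{-2K}W(\mathcal U)+P^\kappa r^{2-4K}\big)$.*

*Proof.* Multiply (10) at step $k$ by $M_k$ and sum over $k$. The left side telescopes, so $Y-U(t,x)=\mathcal M+\mathcal D$, where

$$
\mathcal M=\sum_{k<n}M_k\big[\sqrt h\,J(Dw_k\cdot\sigma_k^p\xi_k)+\rho_k-\mathbb E_k\rho_k\big],\qquad\mathcal D=\sum_{k<n}M_k\big[-hJQ_k+\mathbb E_k\rho_k\big].
$$

The jets are taken at $X_k$. The summands of $\mathcal M$ are martingale differences. In either norm $|\cdot|_*\in\{|\cdot|_r,|\cdot|\}$, independence of the $N$ copies gives

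$$
\mathbb E|\Pi\bar Y-U(t,x)|_*^2\le|\mathbb E\mathcal D|_*^2+N^{-1}\mathbb E|\mathcal M+\mathcal D|_*^2. \tag{15}
$$

*(a)* Put $\omega_k=|e_k|_r+r^{K+1}$ and $m_k=1+\|M_k\|$. Let $i$ be the first step of the block containing $k$. Since $m_k\le m_i(1+\|M_{i,k}\|)$, Lemmas 7 and 8 and the Cauchy–Schwarz inequality give

$$
\mathbb E_i[m_k^2\omega_k^2]\le Cm_i^2\omega_i^2.
$$

Both $m_i$ and $X_i$ are determined before the fresh call that produces $y_i$. Conditionally on everything before that call, $\omega_i^2$ has mean at most $4r^{2K+2}$. Since $\mathbb Em_i^2\le C$, we obtain

$$
\mathbb E[m_k^2\omega_k^2]\le Cr^{2K+2}.
$$

Combining this with Lemmas 5–7 and (2) gives

$$
\begin{aligned}
\mathbb E|\mathcal D|_r&\le Cr^{-4}r^{2K+2}+CRh\le Cr^{2K-2},\\
(\mathbb E|\mathcal D|_r^2)^{1/2}&\le Cr^{-2}r^{K+1}+CRh\le Cr^{K-1},\\
\mathbb E|\mathcal M|_r^2&\le Cr^{-2}r^{2K+2}+CR^2h\le Cr^{2K}.
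\end{aligned}
$$

The first line uses the quadratic bound in (6). The second uses the linear bound and Minkowski's inequality. The third uses (8) and orthogonality. Since $N^{-1/2}\le r^{K-1}$, (15) proves (a).

*(b)* The errors $e_k$ are bounded by $C$. Lemma 5 with radius $1$, Lemmas 6 and 7, and (2) therefore give $\mathbb E|\mathcal M+\mathcal D|^2\le C$.

By the last bound in (6), the Cauchy–Schwarz inequality, and Lemmas 7 and 8,

$$
|\mathbb E\mathcal D|\le C\sum_{k<n}h\,(\mathbb E|e_k|^2)^{1/2}+Cr\le C\sum_{j<n_1}\tau\,\mathcal E_1(\mathcal U;t+j\tau)+Cr,
$$

where $\tau=n_2h\le r^2$. The function $\mathcal E_1(\mathcal U;\cdot)$ is nonincreasing and bounded by $C$. So the last sum is at most $Cr^2+\int_t^T\mathcal E_1(\mathcal U;s)\,ds$.

Now use (15) and $N^{-1/2}\le r$. The resulting bound is nonincreasing in the starting time, so it also bounds the supremum in (b).

*(c)* The refinement makes $Nn_1\le Cr^{-2K}$ calls to $\mathcal U$. It performs $Nn_1n_2\le CR^2r^{2-4K}$ steps, each of cost $Cd^{O(K)}$. ∎

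**Choice of parameters.** Put $\alpha=\beta(K+1)$. Since $\beta>2K/(K-3)$, we can choose $\gamma$ with

$$
1<\gamma<\frac{2K-2}{K+1},\qquad\alpha(\gamma-1)>2K.
$$

Choose $r_*\in(0,1/2]$ such that, for all $r\le r_*$,

$$
C_1r^{2K-2}\le r^{\gamma(K+1)},\qquad2C_1r^{-2K-\alpha}\le r^{-\gamma\alpha}. \tag{16}
$$

**Start-up.** Apply $\mathcal R_s$ to the zero estimator $m$ times, with a fixed radius $s$. By part (b) and induction, the resulting error $\mathcal E_1(\,\cdot\,;t)$ is at most

$$
\Lambda\sqrt{K+1}\,\frac{(C_1(T-t))^m}{m!}+C_1s\,e^{C_1(T-t)}.
$$

Choose $m$ and $s$ so that this is at most $r_*^{\gamma(K+1)}$ at $t=0$, and call the resulting estimator $\mathcal U_0$. These choices do not depend on $d$, $P$ or $\varepsilon$. By part (c), $W(\mathcal U_0)\le W_0P^\kappa$ for some $W_0=W_0(K,\beta,T,\Lambda,B)\ge1$.

**Superlinear phase.** If $\varepsilon\ge r_*^{K+1}$, use $\mathcal U_0$. Otherwise choose $r_0\in(r_*^\gamma,r_*]$ and an integer $l\ge0$ with $r_0^{\gamma^l}=\varepsilon^{1/(K+1)}$. Put

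$$
r_j=r_0^{\gamma^j},\qquad\mathcal U_{j+1}=\mathcal R_{r_j}\mathcal U_j.
$$

We claim that

$$
\mathcal E_{r_j}(\mathcal U_j;0)\le r_j^{K+1},\qquad W(\mathcal U_j)\le W_0P^\kappa r_j^{-\alpha}.
$$

Both bounds hold for $j=0$. The first passes from $j$ to $j+1$ by part (a), (16) and $|\cdot|_{r_{j+1}}\le|\cdot|_{r_j}$. The second passes by part (c), (16) and $\alpha\ge2K-2$.

At $j=l$, the error in the norm $|\cdot|_{r_l}$ is at most $\varepsilon$, and the cost is at most $W_0P^\kappa\varepsilon^{-\beta}$. Reading off the components proves Theorem 1. ∎

## 7. Regularity from the data

### Proof of Theorem 2

We verify (H1) and (H2) for every $K$, with $P$ polynomial in $d$. Theorem 1 with $6/(K-3)<\eta$ then gives the result. In this proof, constants may depend on $T$, on the order of differentiation and on the assumed bounds for the data, but not on $d$.

We use two classical existence results. For $g\in C_b^\infty$, equation (1) has a solution in $C_b^\infty([0,T]\times\mathbb R^d)$ in each of these cases:

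- $F=\frac12\operatorname{tr}z_2+H(z_1)$ with $H\in C_b^\infty$ [19];
- $F=F(z_2)$ is smooth, concave and uniformly elliptic, by the Evans–Krylov theory and Schauder estimates [18].

The bounds in these results depend on $d$. We use them only to justify the maximum principle.

Reverse time, so that $\partial_tu=F$ and $u(0,\cdot)=g$. Put

$$
\mathcal H=\partial_t-F_{z_2}:D^2-F_{z_1}\cdot D,\qquad f_j=|D^ju|^2,
$$

with the coefficients evaluated along $u$. Comparison gives $|u|\le G_0+T|F(0)|$. Since $\mathcal HDu=0$, we also have $|Du|\le G_1$.

**Step 1: equation (a).** For existence, cut off $H$ outside the ball of radius $G_1+1$. By the gradient bound, the solution solves the original equation. Hypothesis (H1) holds for every $\Lambda$, with $\sigma=I$, $b=DH$ and $c=0$.

**Step 2: equation (b).** Choose a smooth concave $\varphi:\mathbb R\to\mathbb R$ such that $\varphi'$ lies between two positive constants and $\varphi(s)=\log(1+s)$ on $[\mu/2-1,G_2+1]$. We use

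$$
F=\operatorname{tr}\varphi(z_2),\qquad\sigma=\sqrt{2\varphi'}\,(z_2).
$$

This $F$ is smooth, concave and uniformly elliptic.

On matrices with spectrum in a fixed bounded interval, a smooth scalar function $f$ can be written as $f(z_2)=\int\hat f(\tau)e^{\mathrm i\tau z_2}\,d\tau$, with $\hat f$ a Schwartz function. Duhamel's formula gives

$$
|D^le^{\mathrm i\tau z_2}[\zeta_1,\dots,\zeta_l]|\le|\tau|^l\prod_m|\zeta_m|\qquad(l\ge1).
$$

Taking $f=\sqrt{2\varphi'}$ proves (H1) for every $\Lambda$. Taking $f=\varphi'$ bounds the multilinear forms $D^lF$, $l\ge2$, on such matrices.

We next bound the third derivatives by Calabi's computation [5]. Consider an initial time interval on which the spectrum of $D^2u$ stays in $(\mu/2-1,G_2+1)$. There $\psi=|x|^2/2+u$ solves $\partial_t\psi=\log\det D^2\psi$. Let $(\psi^{ij})=(D^2\psi)^{-1}$, and put

$$
S=\psi^{ia}\psi^{jb}\psi^{kc}\psi_{ijk}\psi_{abc}.
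$$

Subscripts on $\psi$ denote derivatives, and repeated indices are summed. We claim that

$$
\mathcal HD^2\psi\le0,\qquad\mathcal H(D^2\psi)^{-1}\le0,\qquad\mathcal HS\le0. \tag{17}
$$

These statements are invariant under linear changes of $x$, which only add a constant to the equation. So we may assume $D^2\psi=I$ at the point considered. Put

$$
N_{ij}=\psi_{iab}\psi_{jab},\qquad\Omega_{ijkl}=\psi_{aij}\psi_{akl},\qquad I_1=|N|^2=|\Omega|^2,\qquad I_2=\Omega_{ijkl}\Omega_{ikjl}.
$$

By the Cauchy–Schwarz inequality, $|I_2|\le I_1$. Differentiating the equation gives

$$
\mathcal H\psi_{ij}=-N_{ij},\qquad\mathcal H\psi^{ij}=N_{ij}-2N_{ij}=-N_{ij},
$$

$$
\mathcal H\psi_{ijk}=-\psi_{ijab}\psi_{kab}-\psi_{ikab}\psi_{jab}-\psi_{jkab}\psi_{iab}+2\psi_{iab}\psi_{jbc}\psi_{kca}.
$$

Since $N\ge0$, the first two claims in (17) hold.

Now regard $S$ as a function of $(D^2\psi,D^3\psi)$. In the chain rule for $\mathcal HS$, the first-order terms sum to $3I_1-6\langle D^4\psi,\Omega\rangle+4I_2$. The second-order terms, which are subtracted, sum to $2|D^4\psi|^2-12\langle D^4\psi,\Omega\rangle+6I_1+6I_2$. Therefore

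$$
\mathcal HS=-2|D^4\psi|^2+6\langle D^4\psi,\Omega\rangle-3I_1-2I_2.
$$

The symmetrization of $\Omega$ has squared norm $(I_1+2I_2)/3$. Completing the square gives

$$
\mathcal HS\le\tfrac32(I_1+2I_2)-3I_1-2I_2=I_2-\tfrac32I_1\le0.
$$

This proves (17).

The maximum principle now gives $\mu I\le D^2\psi\le(1+G_2)I$. By continuity in time, the interval extends to all of $[0,T]$, so $u$ solves the original equation. The maximum principle also gives $S\le\mu^{-3}G_3^2$, and hence $f_3\le C$. Finally, $\mathcal Hf_2\le C\sqrt{f_2}\,f_3$ gives $f_2\le C$.

**Step 3: higher derivatives.** Let $s=1$ in case (a) and $s=2$ in case (b). We know that $f_j\le C$ for $j<2s$. Also $\lambda I\le F_{z_2}\le CI$ along $u$, with $\lambda>0$ independent of $d$. Differentiating the equation $j\ge1$ times and using (3) gives

$$
\mathcal Hf_j\le-2\lambda f_{j+1}+C\sqrt{f_j}\sum_{\substack{l\ge2,\ n_m\ge1\\n_1+\dots+n_l=j}}\ \prod_{m=1}^l\sqrt{f_{n_m+s}}. \tag{18}
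$$

Take $j=2s$. Applying (18) at orders $j-1$ and $j$, with Young's inequality, gives

$$
\mathcal Hf_{j-1}\le-\lambda f_j+C,\qquad\mathcal Hf_j\le-\lambda f_{j+1}+C(1+f_j)^{3/2}.
$$

Following Shi [25], consider $(C_0+f_{j-1})f_j$. The cross term in the product rule for $\mathcal H$ is at most

$$
C|Df_{j-1}||Df_j|\le Cf_j\sqrt{f_{j+1}}\le\tfrac\lambda2f_j^2+C'f_{j+1}.
$$

With $C_0=1+C'/\lambda$, we obtain

$$
\mathcal H\big[(C_0+f_{j-1})f_j\big]\le-\tfrac\lambda2f_j^2+C(1+f_j)^{3/2}\le C.
$$

Hence $f_{2s}\le C$.

For $j>2s$, each product in (18) has at most one factor of index at least $j$, and that index is at most $j+1$. By induction and Young's inequality, $\mathcal Hf_j\le C(1+f_j)$. Thus $f_j\le C$ for every $j$.

Finally, the equation expresses each mixed space-time derivative of $u$ as a polynomial in spatial derivatives of $u$ and derivatives of $F$. For each fixed order, this polynomial has bounded degree and polynomially many terms in $d$. So (H2) holds with $P$ polynomial in $d$. ∎

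### Proof of Proposition 3

Use jets of order $K'$, and let $T\le1$. Suppose that $|U|\le\Lambda$ on $[t,T]\times\mathbb R^d$. Run a path from $(t,x)$ with step $h$ and with the exact predictors $y_k=U(t_k,X_k)$.

Lemmas 5 and 6 hold with constants that may now depend on $u$. Since $e_k=0$, (6) gives $JQ_k=0$. Summing (10) and using Lemma 7 shows that $\mathbb EY\to U(t,x)$ as $h\to0$.

Taylor's formula gives

$$
\ell=F(\cdot,0)-\int_0^1\theta F_{zz}(\cdot,\theta\mathbf zp)[\mathbf zp,\mathbf zp]\,d\theta.
$$

By (3) and (4), $|J\ell_k(X_k)|\le C$ with $C=C(K,\Lambda,B)$. We also have $\mathbb E_kq_k=hJ\ell_k(X_k)$. The constant in Lemma 7 does not depend on $u$, so

$$
|U(t,x)|\le(1+C\sqrt T)\Lambda/4+CT.
$$

The right side is at most $\Lambda/2$ if $T\le T_0(K,\Lambda,B)$.

The function $t\mapsto\sup_x|U(t,x)|$ is continuous and is at most $\Lambda/4$ at $t=T$. It therefore never reaches $\Lambda$. This bounds all spatial derivatives of order at most $K'$.

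By (1), each space-time derivative of order at most $K+4$ is a polynomial in spatial derivatives of $u$ and derivatives of $F$, all of order at most $K'$. These factors are bounded by $CP$. The degree is bounded in terms of $K$, and the number of terms is polynomial in $d$. ∎

## 8. Proof of Theorem 4

**(a)** Choose smooth functions $\chi_1,\chi_2:\mathbb R\to[0,1]$ such that:

- $\chi_1=0$ on $(-\infty,1/2]$ and $\chi_1=1$ on $[1,\infty)$;
- $\chi_2=1$ on $(-\infty,1]$ and $\chi_2=0$ on $[2,\infty)$.

For a unit vector $\theta$, put

$$
g_\theta(x)=\chi_1(\theta\cdot x)\,\chi_2(|x|^2/\sqrt d).
$$

On the set $\{|x|^2\le2\sqrt d\}$, the function $|x|^2/\sqrt d$ has gradient of norm at most $2\sqrt2$ and Hessian of norm $2$. Hence $|D^jg_\theta|\le G_j$, with $G_j$ independent of $d$ and $\theta$.

By the Hopf–Lax formula, $u(0,0)=\sup_y\{g(y)-|y|^2/2\}$. This is $0$ for $g=0$. For $g=g_\theta$ it is at least $1/2$, as we see by taking $y=\theta$.

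Let $\theta$ be uniform on the sphere. The standard cap bound $\mathbb P(\theta_1\ge s)\le e^{-ds^2/2}$ shows that any fixed point lies in the support of $g_\theta$ with probability at most $e^{-\sqrt d/16}$.

Run an algorithm making at most $n$ queries on $0$ and on $g_\theta$, with the same internal randomness. The two runs agree unless the first one queries a point of that support. So their outputs differ with probability at most $ne^{-\sqrt d/16}$.

By Chebyshev's inequality, each output has error less than $1/4$ with probability at least $3/4$. The outputs must therefore differ with probability at least $1/2$. This gives $n\ge\frac12e^{\sqrt d/16}$.

**(b)** We use Bakhvalov's argument [1]. Fix $d$, let $P=d$, and take $F=\frac12\operatorname{tr}z_2$. Then $u(0,0)$ is the integral of $g$ against a Gaussian density.

Divide $[0,1]^d$ into $k^d$ equal cubes. In each cube put a rescaled copy of a fixed nonnegative smooth bump, with height $c_dk^{-2K-8}$ and an independent random sign. If $c_d$ is small enough, (H2) holds for all $k$ and all choices of signs.

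Each query reveals at most one sign. After $k^d/2$ queries, at least half of the signs are still independent and uniform. Each of them multiplies a contribution of at least $c_d'k^{-2K-8-d}$ to $u(0,0)$. For some choice of signs, the root-mean-square error is therefore at least $c_d''k^{-2K-8-d/2}$.

Letting $k\to\infty$ forces $\beta\ge2d/(d+4K+16)$. This must hold for every $d$, so $\beta\ge2$. ∎
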